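\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Griffith's fracture energy from random networks of brittle springs}
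\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Griffith energy of brittle fracture from a network of breakable linear springs. The network is random and statistically isotropic, it has bounded degree, and each spring responds only to its own elongation. In every dimension the discrete energies $\Gamma$-converge almost surely to the isotropic Griffith functional. The toughness depends neither on the normal to the crack nor on the direction in which the crack opens. It is given by a problem of infinitesimal rigidity, which takes the place of the minimal cut problem of the scalar theory.
\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of brittle fracture \cite{FrMa}, an isotropic, linearly elastic body $D\subset\R^d$ with displacement $u$ has the energy
\begin{equation}\label{griffith}
\int_D\Big(\mu|e(u)|^2+\frac{\lambda}{2}(\operatorname{tr}e(u))^2\Big)\dx+G_c\,\Hd(J_u).
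\end{equation}
Here $e(u)$ is the symmetrized gradient, the jump set $J_u$ is the crack, $\lambda$ and $\mu$ are the Lam\'e constants, and $G_c$ is the toughness. The natural domain of \eqref{griffith} is the space $GSBD^2(D)$ of Dal Maso \cite{DM}. Compactness and density theorems for it are due to Dal Maso and to Chambolle and Crismale \cite{DM,CC21,CC19}.

Physicists and engineers often replace \eqref{griffith} by a network of springs that break when they are stretched too far, see the review \cite{ANZ}. Given nodes $\LL\subset\R^d$, bonds $\EE$ and a mesh size $\e$, the simplest such energy is
\begin{equation}\label{springs}
\sum_{\substack{\{x,y\}\in\EE\\ \e x,\e y\in D}}\e^{d-1}\min\Big\{\frac1\e\Big|\big(u(\e x)-u(\e y)\big)\cdot\frac{x-y}{|x-y|}\Big|^2,\,1\Big\}.
\end{equation}
On a periodic lattice this model is biased in two ways. Take $\Z^2$ with nearest and next-to-nearest neighbors. A straight crack with normal $\nu$ and opening $\zeta$ elongates $\sum_z|z\cdot\nu|$ springs per unit length, where $z$ runs over those of the four bond vectors for which $z\cdot\zeta\neq0$. This number depends on $\nu$, and it also depends on $\zeta$. Random networks are a standard practical remedy against lattice bias \cite{BoSa}. To our knowledge it has not been proved, for any fixed network of bounded degree and in any dimension $d\ge2$, that \eqref{springs} converges to \eqref{griffith}.

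The known approximations of \eqref{griffith} either keep an anisotropy or remove it by other means. Alicandro, Focardi and Gelli \cite{AFG} studied finite differences on periodic lattices and their non-local counterparts. Negri \cite{Ne} treated structured finite elements, and Friedrich and Schmidt \cite{FS} a planar triangular lattice. Isotropic limits are obtained by integrating over all directions \cite{AFG,ADKT}, by adding a phase field that is resolved by a much finer grid \cite{CSS}, or, in the plane, by minimizing over the mesh \cite{BB}. A related energy with linear growth was recently studied on point clouds \cite{AKT}.

Our starting point is an idea of Ruf \cite{Ruf}. Building on \cite{ACG,ACR}, he approximated the Mumford--Shah functional by truncated finite differences on a random lattice whose \emph{law} is invariant under rotations; see \cite{BCR} for a phase-field version. He showed that the bulk and the surface energy homogenize separately, the second through a minimal cut problem, and that the symmetry of the law makes both isotropic. He also remarks that his arguments do not extend directly to linearized elasticity. They use truncations and a coarea estimate, and neither is available for symmetrized gradients. For the same reason, the continuum homogenization theorem of Friedrich, Perugini and Solombrino \cite{FPS} identifies the surface density only for $d=2$; see \cite{DF} for piecewise rigid maps.

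Springs bring a further difficulty. A network can lose its stiffness across a surface while staying connected, because the remaining springs may form a mechanism. A mechanism may allow sliding and forbid opening. Hence there is no reason to expect that the surface energy is given by a minimal cut, and it is not clear that it is independent of the jump.

\bigskip
\noindent{\bf The main approximation result}

\medskip
\noindent We consider random networks with uniformly spread nodes and bonds of bounded length. We assume that they are locally rigid, that their law is invariant under translations and rotations, and that distant regions are nearly independent (Definition \ref{d.admissible}). Examples exist in every dimension, and for $d=2$ the bonds may be the edges of a Delaunay triangulation. A simplified form of Theorem \ref{t.gamma} is the following.

\begin{theorem*}
Let $d\ge2$. For every admissible network there are constants $\mu>0$, $\lambda>-2\mu/d$ and $G_c>0$ such that, almost surely, the energies \eqref{springs} $\Gamma$-converge to \eqref{griffith} with respect to convergence in measure.
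\end{theorem*}

We add some comments.
\begin{itemize}
\item[(i)] No assumption is made on the geometry of the crack, and no bound is imposed on the displacements.
\item[(ii)] The toughness is the least number of bonds per unit area whose removal allows the two sides of a plane to translate freely against each other.
\item[(iii)] Statistical isotropy is used twice. As in \cite{Ruf}, it removes the dependence on $\nu$. It also shows that a local mechanism which permits one prescribed relative motion almost surely permits all translations. This removes the dependence on the jump, and has no counterpart in the scalar theory.
\item[(iv)] The constants are not explicit. Stiffness and toughness can be tuned separately through the spring potential, but the ratio $\lambda/\mu$ is fixed by the network.
\item[(v)] Our independence assumption is stronger than the ergodicity required in \cite{Ruf}. We do not know a version of the theorem without it.
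\end{itemize}

\medskip
\noindent{\bf Plan of the paper}

\medskip
\noindent Section \ref{s.setting} contains the assumptions and the results that we quote. The theorems are stated in Section \ref{s.results}, and Section \ref{s.examples} constructs admissible networks.

Section \ref{s.lower} proves the lower bound and is the core of the paper. The bulk term is handled by a dual cell problem on boxes of fixed size. For the surface term we first study \emph{flexes}, that is, displacements which leave all unbroken springs exactly undeformed. We then pass to displacements of finite energy. We cut the body into columns whose width is a fixed multiple of $\e$. Near the crack such a column is a finite linear system, so the displacement is close to a flex. A percolation estimate prevents the crack from running only through atypical parts of the network. These steps replace the coarea estimate of \cite{Ruf}, and they need no piecewise Korn inequality. Section \ref{s.upper} constructs recovery sequences and concludes the proofs.

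\section{Setting of the problem and preliminaries}\label{s.setting}

Throughout, $d\ge2$ and $D\subset\R^d$ is a bounded Lipschitz domain. We write $\RR$ for the space of infinitesimal rigid motions $a(x)=\Omega x+c$ with $\Omega$ skew-symmetric, and $\TT\subset\RR$ for the translations. A \emph{frame} is a positively oriented orthonormal basis $\xi_1,\dots,\xi_d$. The \emph{cube} with this frame, center $x_Q$ and side $r$ is
\[
Q=\Big\{x_Q+\sum_it_i\xi_i:\ -\tfrac r2\le t_i<\tfrac r2\Big\}.
\]
We call $\xi_d$ its \emph{axis} and set $H_Q=\{x:(x-x_Q)\cdot\xi_d>0\}$. The concentric cubes of side $3r$ and $5r$ are denoted by $3Q$ and $5Q$. Constants $C$ may change from line to line. They depend only on $d$, $D$ and the data of the model, unless an index indicates otherwise.

\subsection{Generalized special functions of bounded deformation}

We refer to \cite{DM} for the space $GSBD^2(D)$. Its elements have a symmetrized gradient $e(u)\in L^2$ and a countably rectifiable jump set $J_u$ of finite measure. At $\Hd$-a.e.\ point of $J_u$ there are a normal $\nu_u$ and approximate one-sided limits $u^\pm$ with $[u]=u^+-u^-\neq0$. A sequence $(u_n)$ is \emph{tight} if $\lim_{t\to\infty}\limsup_n|\{|u_n|>t\}|=0$.

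\begin{theorem}[{\cite[Theorem 11.3]{DM}, \cite[Theorem 1.1]{CC21}}]\label{t.cc}
Let $(v_n)\subset GSBD^2(D)$ be tight, with $\|e(v_n)\|_{L^2}+\Hd(J_{v_n})$ bounded. Then a subsequence converges in measure to some $u\in GSBD^2(D)$. Moreover $e(v_n)\rightharpoonup e(u)$ in $L^2$, and $\Hd(J_u\cap U)\le\liminf_n\Hd(J_{v_n}\cap U)$ for every open $U\subset D$.
\end{theorem}

Fix a ball $D'\supset\overline D$. Let $\mathcal W$ be the set of bounded $w\in SBV(D';\R^d)$ for which there is a finite union $\Sigma$ of closed $(d-1)$-simplices such that $w\in W^{2,\infty}(D'\setminus\Sigma)$ and $\Hd((\Sigma\cap D')\setminus J_w)=0$.

\begin{theorem}[\cite{CC19,CT}]\label{t.density}
For every $u\in GSBD^2(D)$ there are $w_n\in\mathcal W$ such that $w_n\to u$ in measure on $D$, $e(w_n)\to e(u)$ in $L^2(D)$, and $\limsup_n\Hd(J_{w_n}\cap\overline D)\le\Hd(J_u)$. If $u\in L^2$, then also $w_n\to u$ in $L^2(D)$.
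\end{theorem}

Indeed, \cite[Theorem 1.1]{CC19} reduces the statement to bounded functions in $SBV^2(D)$. These extend to $D'$ by local reflection without a jump on $\partial D$, and \cite[Theorem 3.1]{CT} applies to the extensions.

We also use a standard consequence of the differentiation of measures \cite[Chapter 2]{AFP}. Let $\mathfrak m$ be a finite measure and let $S$ be countably rectifiable, with normal $\nu$ and $\Hd(S)<\infty$. Let $\kappa$ be the density of $\mathfrak m$ with respect to $\Hd\llcorner S$. Then, for $\Hd$-a.e.\ $x_0\in S$,
\begin{equation}\label{blowup}
\rho^{1-d}\,\mathfrak m(x_0+\rho\,\cdot)\overset{*}{\rightharpoonup}\kappa(x_0)\,\Hd\llcorner\nu(x_0)^\perp\qquad\text{as }\rho\to0 .
\end{equation}

\subsection{Random networks}

A \emph{network} consists of a locally finite set of nodes $\LL\subset\R^d$ and a set $\EE$ of unordered pairs of nodes, called bonds. We denote by $\EE(U)$ the set of bonds with midpoint in $U$. The \emph{elongation} of the bond $b=\{x,y\}$ under $u:\LL\to\R^d$ is
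\[
e_b(u)=(u(x)-u(y))\cdot\frac{x-y}{|x-y|}.
\]
It vanishes if $u\in\RR$.

\begin{definition}[Admissible networks]\label{d.admissible}
A random network is admissible if there are constants $r_0,C_0>0$ and $M>4d$ with the following properties.
\begin{itemize}
\item[(H1)] Almost surely, every ball of radius $1/(16d)$ contains a node, distinct nodes have distance at least $r_0$, and all bonds are shorter than $M$.
\item[(H2)] Almost surely, for every $x\in\R^d$ and $u:\LL\to\R^d$ there is $a\in\RR$ with
\[
|u(y)-a(y)|\le C_0\sum_{b\in\EE(B_M(x))}|e_b(u)|\qquad\text{for all }y\in\LL\cap B_{2d}(x).
\]
\item[(H3)] The law of the network is invariant under translations and rotations.
\item[(H4)] There are $\sigma$-algebras $\mathcal F(B)$, indexed by balls and independent for pairwise disjoint balls, and events $S(x,\rho)\in\mathcal F(B_{2\rho}(x))$ such that:
\begin{itemize}
\item[--] on $S(x,\rho)$, the restriction of the network to $B_\rho(x)$ coincides with an $\mathcal F(B_{2\rho}(x))$-measurable network;
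\item[--] $\inf_x\PP(S(x,\rho))\to1$ as $\rho\to\infty$.
\end{itemize}
\end{itemize}
\end{definition}

The radius $1/(16d)$ only fixes the unit of length. By (H4), bounded functions of the network in two balls of fixed radius decorrelate as the balls move apart. So the law is mixing under translations. In particular the ergodic theorem applies on every grid, and the weak law of large numbers holds along every hyperplane.

\subsection{The brittle spring energy}

Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing and lower semicontinuous, with
\[
\lim_{t\to0}\frac{f(t)}t=\alpha\in(0,\infty),\qquad\lim_{t\to\infty}f(t)=\beta\in(0,\infty).
\]
Then $f(t)$ is comparable to $\min\{t,1\}$. We identify $u:\LL\to\R^d$ with the function on $D$ that equals $u(x)$ on the Voronoi cell of $\e x$ in $\e\LL$. For such functions we set
\[
F_\e(u)=\sum_{b\in\EE,\ b\subset D/\e}\e^{d-1}f\big(\e^{-1}|e_b(u)|^2\big).
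\]
On all other measurable functions $F_\e=+\infty$. The choice $f(t)=\min\{t,1\}$ gives \eqref{springs}.

\section{Presentation of the general results}\label{s.results}

From now on the network is admissible.

\subsection{The two cell problems}

Let $Q$ be a cube of side $r\ge2M$. A node is \emph{interior} to $Q$ if its distance from $\R^d\setminus Q$ exceeds $M$. All bonds at such a node belong to $\EE(Q)$. For $A\in\R^{d\times d}$ put
\[
\begin{gathered}
E(u,Q)=\sum_{b\in\EE(Q)}|e_b(u)|^2,\\
m(Q,A)=\min\{E(u,Q):\ u(x)=Ax\text{ at all non-interior nodes}\}.
\end{gathered}
\]
For $\BB\subset\EE(Q)$ let $V(Q,\BB)$ be the set of those $a\in\RR$ for which some $w:\LL\to\R^d$ satisfies
\begin{equation}\label{flex}
w=a\one_{H_Q}\text{ at all non-interior nodes},\qquad e_b(w)=0\text{ for all }b\in\EE(Q)\setminus\BB .
\end{equation}
This is a linear subspace of $\RR$. It consists of the relative motions of the two halves of $Q$ that become possible once $\BB$ is broken. We define
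\[
N(Q)=\min\{\#\BB:\ V(Q,\BB)\supset\TT\}.
\]
Breaking all bonds that cross $\partial H_Q$ shows that $N(Q)\le Cr^{d-1}$.

\begin{proposition}\label{p.cell}
There are a constant $G\ge0$ and a nonnegative quadratic form $W$ such that, for cubes $Q$ with any fixed frame, arbitrary centers and side $r\to\infty$,
\[
r^{1-d}N(Q)\to G,\qquad r^{-d}m(Q,A)\to W(A)\qquad\text{in }L^1(\PP).
\]
The form $W$ is a linear combination of $|A+A^T|^2$ and $(\operatorname{tr}A)^2$.
\end{proposition}

\subsection{Compactness and \texorpdfstring{$\Gamma$}{Gamma}-convergence}

\begin{theorem}\label{t.gamma}
The constant $G$ is positive and $W$ is positive definite on symmetric matrices. Almost surely, as $\e\to0$, the following holds.
\begin{itemize}
\item[(i)] Every tight sequence with $\sup_\e F_\e(u_\e)<\infty$ has a subsequence that converges in measure to a function in $GSBD^2(D)$.
\item[(ii)] The functionals $F_\e$ $\Gamma$-converge, with respect to convergence in measure, to
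\[
F(u)=\begin{cases}\displaystyle\alpha\int_DW(e(u))\dx+\beta G\,\Hd(J_u)&\text{if }u\in GSBD^2(D),\\ +\infty&\text{otherwise.}\end{cases}
\]
\item[(iii)] Every $u\in L^2(D;\R^d)$ has a recovery sequence that converges in $L^2$.
\end{itemize}
\end{theorem}

\begin{remark}
If the functions $w$ in \eqref{flex} are restricted to the two values $0$ and $a$, then $N(Q)$ becomes a minimal cut. So $G$ is at most the surface tension of the scalar model on the same graph. A general $w$ has more freedom. For example, a node held by only $d$ bonds with independent directions can follow any motion of its neighbors, even if they lie on different sides of the crack.
\end{remark}

\subsection{Convergence of minimizers}

We load the body through an elastic foundation with prescribed displacement $g\in L^2(D;\R^d)$.

\begin{theorem}\label{t.min}
Almost surely, for every $g\in L^2(D;\R^d)$, the functionals $F_\e(u)+\int_D|u-g|^2\dx$ have minimizers, and their minimum values converge to the minimum of $F(u)+\int_D|u-g|^2\dx$. Every sequence of minimizers is precompact in $L^2$, and its cluster points minimize the limit problem.
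\end{theorem}

\section{Examples of admissible networks}\label{s.examples}

The lattice proposed in \cite{Ruf} is the random parking process \cite{GP}, whose stabilization properties are studied in \cite{SPY}. To keep the paper self-contained we use a parallel variant, in the spirit of Luby's algorithm \cite{Lu}, for which (H4) is elementary.

Let $\mathcal P_1,\mathcal P_2,\dots$ be independent Poisson processes of unit intensity in $\R^d$. Starting from $\LL_0=\emptyset$, define $Z_n=\{z:\dist(z,\LL_n)\ge3\}$ and
\[
\LL_{n+1}=\LL_n\cup\{x\in\mathcal P_{n+1}:\ \dist(x,Z_n)<1,\ \mathcal P_{n+1}\cap B_2(x)=\{x\}\}.
\]
Set $\LL=(48d)^{-1}\bigcup_n\LL_n$.

\begin{proposition}
For every $M>4d$, the set $\LL$ together with all bonds shorter than $M$ is admissible. For $d=2$, so is the Delaunay graph of $\LL$.
\end{proposition}

\begin{proof}
Property (H3) is clear. We check (H1) and (H4) before rescaling. The points have mutual distance at least $2$. Suppose that $Z_n$ contains a point $z\in B_1(y)$. With conditional probability $c=|B_1|e^{-|B_3|}$, the process $\mathcal P_{n+1}$ has exactly one point in $B_3(z)$ and this point lies in $B_1(z)$. It is then accepted, and $Z_{n+1}\cap B_1(y)=\emptyset$. Thus
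\[
\PP(Z_n\cap B_1(y)\neq\emptyset)\le(1-c)^n,
\]
which gives (H1).

In each round information travels at most a distance $4$. Take $n=\lfloor\rho/4\rfloor-2$ and let $S(x,\rho)$ be the event $Z_n\cap B_{\rho+4}(x)=\emptyset$. On it, no further point is added in $B_{\rho+3}(x)$. The event and the set $\LL_n\cap B_{\rho+3}(x)$ are determined by the Poisson points in $B_{2\rho}(x)$. The event fails with probability at most $C\rho^d(1-c)^n$. In both examples the bonds in $B_\rho(x)$ are determined by the nodes in $B_{\rho+3}(x)$. This proves (H4).

For (H2) in the first example, note that the nodes in $B_{2d}(x)$ are pairwise joined and that $d+1$ of them form a uniformly nondegenerate simplex. The elongations of its edges control the symmetrized gradient of the affine interpolant of $u$. Hence they control $u-a$ at its vertices, for some $a\in\RR$. At any other node $y$, the bonds to the vertices control $u(y)-a(y)$, since their directions span $\R^d$ uniformly.

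In the second example, the Delaunay triangles are uniformly nondegenerate by (H1), so on each of them $u$ is close to a rigid motion. The triangles that meet $B_4(x)$ are bounded in number and connected through edges. A planar rigid motion is determined by its values at the ends of an edge. This gives (H2).
\end{proof}

\section{Separation of scales: the lower bound}\label{s.lower}

\subsection{Cell formulas and compactness}

\begin{proof}[Proof of Proposition \ref{p.cell}]
By (H3), the law of $X_r=r^{1-d}N(Q)$ depends only on the side $r$. Let $G=\inf_{r\ge2M}\Ex X_r$. In a cube $Q$ of side $s>r$, place $\lfloor s/r\rfloor^{d-1}$ disjoint cubes $Q_i$ of side $r$ along $\partial H_Q$. Use optimal sets in the $Q_i$ and break all other bonds that cross $\partial H_Q$. This gives
\[
N(Q)\le\sum_iN(Q_i)+Crs^{d-2}.
\]
By the law of large numbers, $\Ex(X_s-\Ex X_r)_+\to0$ as $s\to\infty$. Hence $\Ex(X_s-G)_+\to0$. Since $\Ex X_s\ge G$, we get $X_s\to G$ in $L^1$.

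Let $W(A)$ be the infimum of $r^{-d}\Ex\,m(Q,A)$ over all cubes. We fill a large cube, up to a boundary layer, with translates of a nearly optimal one, and argue in the same way. This gives the second limit. As a limit of quadratic forms that depend only on $A+A^T$, the function $W$ is such a form. By (H3), $W(RAR^T)=W(A)$ for all $R\in SO(d)$, which forces the stated expression.
\end{proof}

The following constructions work in any frame. We tile $\R^d$ by unit cubes $q$, called \emph{cells}. By (H1), each cell contains $d+1$ nodes that form a uniformly nondegenerate simplex. Therefore
\begin{equation}\label{nodes}
\|a\|_{L^\infty(q)}\le C\max_{\LL\cap q}|a|\qquad\text{for all }a\in\RR.
\end{equation}
Given $u:\LL\to\R^d$ and a set $\BB$ of \emph{broken} bonds, put
\[
\sigma(U)=\sum_{b\in\EE(U)\setminus\BB}|e_b(u)|.
\]
A cell is \emph{sound} if $\BB\cap\EE(B_M(x_q))=\emptyset$. Each broken bond makes at most $C$ cells unsound. Let $a_q\in\RR$ be the least squares approximation of $u$ on $\LL\cap B_{2d}(x_q)$. If $q$ and $q'$ are sound and touch, then (H2) and \eqref{nodes} give
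\begin{equation}\label{local}
\max_{\LL\cap B_{2d}(x_q)}|u-a_q|\le C\sigma(B_M(x_q)),\qquad\|a_q-a_{q'}\|_{L^\infty(q)}\le C\sigma(B_{2M}(x_q)).
\end{equation}

Let $(\varphi_q)$ be a periodic smooth partition of unity such that $\varphi_q$ is supported in the cells touching $q$. Define $\bar u=\sum_q\varphi_qa_q$. The map $u\mapsto\bar u$ is linear and fixes $\RR$. If all cells touching $q$ are sound, then
\begin{equation}\label{interp}
|\bar u-a_q|+|\nabla\bar u-\nabla a_q|+|e(\bar u)|\le C\sigma(B_{2M}(x_q))\qquad\text{on }q.
\end{equation}

\begin{lemma}\label{l.giant}
There is $\theta_0>0$ with the following property. Let $U$ be a rectangular union of cells with side lengths in $[s/4,4s]$, and suppose that $n\le\theta_0s^{d-1}$ of its cells are unsound. Then one face-connected component of the sound cells misses at most $Cn^{d/(d-1)}$ cells of $U$. We call it the \emph{giant} of $U$.
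\end{lemma}

\begin{proof}
The perimeters of the components relative to $U$ sum to at most $2dn$. Suppose that no component fills half of $U$. Then the relative isoperimetric inequality gives $|U|-n\le Cn^{d/(d-1)}$, which is false for small $\theta_0$. So one component fills half of $U$, and we apply the inequality to its complement.
\end{proof}

Now let $\sup_\e F_\e(u_\e)<\infty$. Fix a threshold $T>0$ and take as broken set
\[
\BB_\e=\{b\subset D/\e:\ |e_b(u_\e)|^2>T\e\}.
\]
Then
\begin{equation}\label{energy}
\e^{d-1}\#\BB_\e+\e^{d-2}\sum_{b\subset D/\e,\ b\notin\BB_\e}|e_b(u_\e)|^2\le C_TF_\e(u_\e).
\end{equation}
The same bound holds when all three terms are restricted to the bonds with midpoint in a given set. Call a cell $q$ \emph{retained} if $B_{3M}(x_q)\subset D/\e$ and all cells touching $q$ are sound. Define $v_\e(x)=\bar u_\e(x/\e)$ if $x/\e$ lies in a retained cell, and $v_\e(x)=0$ otherwise.

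\begin{lemma}[Compactness]\label{l.compact}
If $(u_\e)$ is tight, then along a subsequence $u_\e$ and $v_\e$ converge in measure to the same $u\in GSBD^2(D)$, and $e(v_\e)\rightharpoonup e(u)$ in $L^2$. Moreover
\begin{equation}\label{coercive}
\int_D|e(u)|^2\dx+\Hd(J_u)\le C_T\liminf_\e F_\e(u_\e).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{interp} and \eqref{energy}, $\|e(v_\e)\|_{L^2}^2\le C_TF_\e(u_\e)$. The cells that are not retained have total volume $O(\e)$ after scaling. The jump set of $v_\e$ has bounded measure. In any $U\Subset D$ it has measure at most $C\e^{d-1}\#\BB_\e$ for small $\e$.

On a retained cell $\e q$ put $\sigma_\e=\sigma(B_{2M}(x_q))$ and $\Omega_\e=\nabla a_q$. Set both to zero elsewhere. By \eqref{energy}, $\|\sigma_\e\|_{L^2}=O(\e)$. By \eqref{nodes}--\eqref{interp}, $|v_\e|\le C(\max_{\LL\cap q}|u_\e|+\sigma_\e)$ on $\e q$. Voronoi cells have volume comparable to $\e^d$, so $(v_\e)$ is tight. Theorem \ref{t.cc} gives the convergence of $v_\e$ and \eqref{coercive}.

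Since $v_\e$ converges in measure, $v_\e(\cdot+\e\xi_i/2)-v_\e\to0$ in measure, locally in $D$. On one half of each retained cell this difference equals $\Omega_\e\xi_i/2+O(\sigma_\e)$. Hence $\Omega_\e\to0$ in measure. Finally $|u_\e-v_\e|\le C(\sigma_\e+|\Omega_\e|)$ on retained cells, so $u_\e\to u$ in measure.
\end{proof}

In Propositions \ref{p.bulk} and \ref{p.surface} we assume that $u_\e\to u$ in measure with bounded energy. We regard the terms of $F_\e(u_\e)$ as point masses at the scaled midpoints of the bonds. After passing to a subsequence, these measures converge weakly$^*$ in $D$ to a measure $\mathfrak f$. The null sets in the two propositions do not depend on the sequence.

\subsection{The bulk density}

We use the blow-up method \cite{FoMu} and a cell problem without boundary conditions, dual to $m$. Such dual pairs are classical, compare \cite{AS}. Let $W(\cdot,\cdot)$ be the bilinear form of $W$. For a cube $Q$ of side $r$ that is a union of cells, let $Q^-$ be the union of the cells with $B_{2M}(x_q)\subset Q$. For symmetric $A$ define
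\[
\Delta(Q,A)=\sup_u\ r^{-d}\Big(\int_{Q^-}2W(A,e(\bar u))\dx-E(u,Q)\Big)-W(A).
\]
Applying \eqref{interp} with $\BB=\emptyset$ gives $\int_{Q^-}|e(\bar u)|^2\dx\le CE(u,Q)$. Hence $|\Delta(Q,A)|\le C|A|^2$.

\begin{lemma}\label{l.dual}
$\Ex\,\Delta(Q,A)_+\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Write $Q=r[0,1)^d$. By Proposition \ref{p.cell}, every sequence of sides has a subsequence $r_j$ along which, almost surely, $r_j^{-d}m(r_jP,A')\to|P|W(A')$ for all rational cubes $P$ and all matrices $A'$. It suffices to show that $\limsup_j\Delta\le0$ for such a realization.

Let $u_j$ attain the supremum. Comparison with $u=0$ gives $E(u_j,Q)\le Cr_j^d|A|^2$. Put $w_j=r_j^{-1}\bar u_j(r_j\,\cdot)$. By Korn's inequality, after subtracting rigid motions and passing to a subsequence, $w_j\rightharpoonup w$ in $H^1_{\rm loc}((0,1)^d)$. Moreover $e(w_j)\one_{Q^-/r_j}\rightharpoonup e(w)$ in $L^2$. By \eqref{local} and \eqref{interp}, the piecewise constant functions associated with $u_j/r_j$ converge to $w$ in $L^2_{\rm loc}$. Let $\mathfrak m$ be a weak$^*$ limit of the rescaled energy measures $r_j^{-d}E(u_j,r_j\,\cdot)$.

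Take a point $x_0$ at which $\mathfrak m$ has a Lebesgue density and $w$ is differentiable in the $L^2$ sense. Let $l$ be the tangent affine map, $A'=\nabla l$, and let $P\ni x_0$ be a small rational cube of side $\rho$. Choose a cut-off function $\phi\in C_c^\infty(P;[0,1])$ that equals $1$ outside a boundary layer of width $\gamma\rho$. Test $m(r_jP,A')$ with $\phi u_j+(1-\phi)r_jl$, where $\phi$ and $l$ are evaluated at $x/r_j$. Convexity of the square gives, in the limit,
\[
|P|W(A')\le(1+\gamma)\mathfrak m(\overline P)+C\gamma|A'|^2|P|+C_\gamma\rho^{-2}\int_P|w-l|^2\dx .
\]
We divide by $|P|$ and let $\rho\to0$, then $\gamma\to0$. This shows $\mathfrak m\ge W(e(w))\dx$. Therefore
\[
\limsup_j\Delta\le\int_{(0,1)^d}\big(2W(A,e(w))-W(e(w))\big)\dx-W(A)\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{p.bulk}
Almost surely, $\mathfrak f\ge\alpha W(e(u))\dx$.
\end{proposition}

\begin{proof}
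Given $\alpha'<\alpha$, choose $T$ such that $f(t)\ge\alpha't$ on $[0,T]$. Fix a cube $U\Subset D$, a rational symmetric matrix $A$ and a large integer $r$. Consider the cubes $Q\subset U/\e$ of the grid of side $r$ for which $\EE(Q)$ contains no broken bond. The definition of $\Delta$, applied to $u_\e/\e$, gives
\[
\e^{d-2}E(u_\e,Q)\ge\int_{\e Q^-}2W(A,e(v_\e))\dx-(\e r)^d\big(W(A)+\Delta(Q,A)_+\big).
\]
By \eqref{energy}, the sets $\e Q^-$ cover $U$ up to a volume $C|U|/r+o(1)$. We sum over $Q$ and estimate the integral over the uncovered part by the Cauchy--Schwarz inequality. Then we let $\e\to0$, using Lemma \ref{l.compact} and the ergodic theorem, and finally $r\to\infty$, using Lemma \ref{l.dual}. We obtain
\[
\mathfrak f(\overline U)\ge\alpha'\int_U\big(2W(A,e(u))-W(A)\big)\dx .
\]
To conclude, differentiate this inequality, take the supremum over $A$, and let $\alpha'\to\alpha$.
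\end{proof}

\subsection{The cost of a flex}

The next lemma is the second use of isotropy. Part (ii) is a probabilistic relative of the fact that $d(d+1)/2$ generic bars fix two rigid bodies against each other \cite{Tay}. Put $n_0=\dim\RR$. For a cube $Q$ of side $s\ge2M$, let $S(Q)=S(x_Q,ds)$. The spaces $V(Q,\BB)$ depend only on the network in $B_{ds}(x_Q)$.

\begin{lemma}[Mechanisms are generic]\label{l.generic}\leavevmode
\begin{itemize}
\item[(i)] Fix a cube $Q$ and $a\in\RR\setminus\{0\}$. Almost surely, every $V(Q,\BB)$ that contains $a$ contains $\TT$.
\item[(ii)] Let $Q_1,\dots,Q_{n_0}$ be cubes of side $s$ such that the balls $B_{2ds}(x_{Q_i})$ are pairwise disjoint. Almost surely on $\bigcap_iS(Q_i)$, the following holds for all choices of $\BB_i$: if no $V(Q_i,\BB_i)$ contains $\TT$, then $\bigcap_iV(Q_i,\BB_i)=\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For finite disjoint sets $X^\pm\subset\LL$ and a finite set $\EE'\subset\EE$, consider the subspace
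\[
\{a'\in\RR:\ \exists\,w\text{ with }w=a'\text{ on }X^+,\ w=0\text{ on }X^-,\ e_b(w)=0\text{ for all }b\in\EE'\}.
\]
These countably many subspaces include all $V(Q,\BB)$. Let $\mathcal N$ be the union of those that do not contain $\TT$.

A Euclidean motion $h(x)=Rx+t$, $R\in SO(d)$, acts on $\RR$ by $h_*a=Ra\circ h^{-1}$, and this action preserves $\TT$. Moving the network by $h$ replaces $\mathcal N$ by $h_*\mathcal N$. So by (H3), $\PP(h_*a\in\mathcal N)$ does not depend on $h$.

We claim that the orbit of $a$ spans a space containing $\TT$. If $a$ is not constant, then the difference of $a$ and a suitable translate of $a$ is a nonzero constant. So in all cases the span contains a nonzero constant. Being invariant under rotations, it contains $\TT$.

Hence, for a subspace $V\not\supset\TT$, the set $\{h:h_*a\in V\}$ is a proper real analytic subset of the connected group of Euclidean motions. It has Haar measure zero. Therefore $\{h:h_*a\in\mathcal N\}$ is a null set for every realization. Fubini's theorem gives $\PP(a\in\mathcal N)=0$.

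(ii) Write $V_i=V(Q_i,\BB_i)$. We show by induction that $\dim(V_1\cap\dots\cap V_i)\le n_0-i$. The case $i=1$ is clear. For the step, condition on the $\sigma$-algebras of the first $i$ balls. On $S(Q_1)\cap\dots\cap S(Q_i)$ they determine the finitely many possible intersections. Choose a nonzero element $a$ in each nontrivial one. Consider the event that $S(Q_{i+1})$ holds and $a$ lies in some $V_{i+1}\not\supset\TT$. For fixed $a$ this event is independent of the conditioning by (H4), and it has probability zero by (i). So the dimension drops.
\end{proof}

For integers $r$ and $k\ge2$ let $Z_{r,k}=[0,r)^{d-1}\times[0,kr)$, a stack of $k$ cubes of side $r$.

\begin{proposition}\label{p.flex}
Fix $k\ge2$ and $\delta\in(0,1/10)$. The following holds with probability tending to $1$ as $r\to\infty$. Let $w:\LL\to\R^d$ and $a\in\RR$, and let $Y$ be the union of the cells in $Z_{r,k}$ at all of whose nodes $w=a$. Suppose that $Y$ fills at least a fraction $1-\delta$ of the bottom cube and at most a fraction $\delta$ of the top cube. Then
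\[
\#\{b\in\EE(Z_{r,k}):\ e_b(w)\neq0\}\ge(1-3\delta)Gr^{d-1}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1} Reduction to a deterministic statement.

We may assume that $G>0$. Fix a countable dense set of frames. Let $\mathcal Q$ be the family of cubes with such a frame, rational side, and a center with rational coordinates in that frame. Suppose that the assertion fails with probability bounded below along a sequence $r_j\to\infty$. Pass to a subsequence along which, almost surely, for every $P\in\mathcal Q$ of side $\rho$,
\begin{equation}\label{typical}
r_j^{1-d}N(r_jP)\to G\rho^{d-1}\qquad\text{and}\qquad S(r_jP)\text{ holds for large }j.
\end{equation}
Lemma \ref{l.generic}(ii) holds almost surely for all the countably many tuples of cubes $r_jP$ to which it applies. Choose a realization with these properties for which the assertion fails infinitely often.

Along a further subsequence we obtain $w_j$, $a_j$ and $Y_j$ such that the set $\BB_j$ of elongated bonds in $\EE(Z_{r_j,k})$ has fewer than $(1-3\delta)Gr_j^{d-1}$ elements. We regard $\BB_j$ as the broken set. By \eqref{local}, on a connected set of sound cells away from $\partial Z_{r_j,k}$ the function $w_j$ agrees with a single rigid motion. The agreement holds at all nodes within distance $2d$ of the centers of these cells. In particular the neighbors of such a sound cell of $Y_j$ belong to $Y_j$. So the perimeter of $Y_j$, away from $\partial Z_{r_j,k}$, is at most $C\#\BB_j$.

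Let $Z=(0,1)^{d-1}\times(0,k)$. We may assume that $Y_j/r_j\to Y$ in $L^1(Z)$, where $Y$ has finite perimeter in $Z$. We may also assume that the rescaled counting measures of $\BB_j$, multiplied by $r_j^{1-d}$, converge weakly$^*$ in $Z$ to a measure $\mathfrak m$. Then $\mathfrak m(Z)\le(1-3\delta)G$. Comparing the bottom and the top cube along vertical lines gives $\Hd(\partial^*Y\cap Z)\ge1-2\delta$. We reach a contradiction if we show that $\kappa(x_0)\ge G$ at every point $x_0\in\partial^*Y\cap Z$ where \eqref{blowup} holds.

\medskip
\textbf{Step 2} The two sides of the crack.

Fix a large integer $n$ and a small $\gamma<1/(20n)$. By \eqref{blowup} there is a cube $P\in\mathcal Q$ near $x_0$, with $\overline P\subset Z$, side $\rho$ and axis $\xi$, such that:
\begin{itemize}
\item $\mathfrak m(\overline P)<(\kappa(x_0)+\gamma)\rho^{d-1}$;
\item $\mathfrak m(\overline P\cap\{|(x-x_P)\cdot\xi|\ge\gamma\rho\})<\gamma^2\rho^{d-1}$;
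\item $Y$ fills more than $3/4$ of the lower half of $P$ and less than $1/4$ of its upper half.
\end{itemize}
Put $s=r_j\rho$ and measure heights in the direction $\xi$ from the center of $r_jP$. Apply Lemma \ref{l.giant}, with cells in the frame of $P$, to the parts of $r_jP$ above height $2\gamma s$ and below height $-2\gamma s$. For large $j$ each part has at most $C\gamma^2s^{d-1}$ unsound cells. So there are $a^\pm\in\RR$ such that $w_j=a^\pm$ at all but $C\gamma^2s^d$ nodes of the upper and the lower part, respectively. We call the other nodes exceptional.

The lower giant meets $Y_j$, so $a^-=a_j$. If also $a^+=a_j$, then the upper giant would be contained in $Y_j$, which contradicts the choice of $P$. Thus $\bar a=a^+-a^-\neq0$. By averaging we find $t^\pm\in(3\gamma s,4\gamma s)$ such that at most $C\gamma s^{d-1}$ exceptional nodes lie within distance $M$ of the heights $t^+$ and $-t^-$.

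\medskip
\textbf{Step 3} From one motion to all translations.

Tile the central hyperplane of $r_jP$ by $n^{d-1}$ cubes $Q_i$ of side $s/n$, centered on it. At the interior nodes of $Q_i$ with height in $(-t^-,t^+)$ set $w^i=w_j-a^-$. At all other nodes set $w^i=\bar a\one_{H_{Q_i}}$. Let $\BB^i$ be the set of bonds in $\EE(Q_i)$ that are elongated by $w^i$. Then $\bar a\in V(Q_i,\BB^i)$.

A bond in $\BB^i\setminus\BB_j$ is of one of two kinds. Either it ends at an exceptional node near the height $t^+$ or $-t^-$, or it lies within distance $2M$ of the lateral boundary of $Q_i$ at a height of modulus at most $5\gamma s$. Therefore, for large $j$,
\[
\sum_i\#\BB^i\le(\kappa(x_0)+C\gamma n)s^{d-1}.
\]
Any set of more than $C$ of the cubes $Q_i$ contains $n_0$ cubes that are separated as in Lemma \ref{l.generic}(ii). All the spaces $V(Q_i,\BB^i)$ contain the same $\bar a\neq0$. Hence all but at most $C$ of them contain $\TT$, and for those $\#\BB^i\ge N(Q_i)$. By \eqref{typical},
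\[
(1-Cn^{1-d})G\le\kappa(x_0)+C\gamma n.
\]
Letting $\gamma\to0$ and then $n\to\infty$ completes the proof.
\end{proof}

\subsection{The surface density}

We now coarse-grain the network, as is usual in percolation theory \cite{DP}. Two sites of $\Z^d$ are $*$-adjacent if their $\ell^\infty$-distance is $1$. The \emph{hull} of a finite $*$-connected set $\CC$ is the complement of the unbounded nearest-neighbor component of $\Z^d\setminus\CC$. Its \emph{exterior boundary} $\partial\CC$ is the set of sites outside the hull that are $*$-adjacent to $\CC$. We use the fact that $\partial\CC$ is nearest-neighbor connected, see \cite[Lemma 2.1]{DP} and \cite{Tim}. We also need a standard bound for lattice animals, compare \cite{CGGK}.

\begin{lemma}\label{l.animals}
For $K,k\in\mathbb N$ there is $p_0>0$ with the following property. Let $(I_z)_{z\in\Z^d}$ be events of probability at most $p_0$, such that every family with mutual $\ell^\infty$-distances larger than $K$ is independent. Then, almost surely, for all large $n$, every $*$-connected set $\CC\subset[-n,n]^d$ with $\#\CC\ge\log n$ contains at most $\#\CC/k$ sites where $I_z$ occurs.
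\end{lemma}

\begin{proof}
There are at most $(2n+1)^dC^l$ such sets with $l$ elements, and each has $2^l$ subsets. A subset with more than $l/k$ elements contains at least $l/(k(2K+1)^d)$ sites whose events are independent. For small $p_0$ the union bound over $l\ge\log n$ is $O(n^{-2})$. The Borel--Cantelli lemma applies.
\end{proof}

\begin{proposition}\label{p.surface}
Almost surely, $\mathfrak f\ge\beta G\,\Hd\llcorner J_u$.
\end{proposition}

\begin{proof}
We may assume that $G>0$. Fix $T$, and let $\mathfrak b$ be a weak$^*$ limit of the rescaled counting measures of $\BB_\e$, multiplied by $\e^{d-1}$. Since $\mathfrak f\ge f(T)\mathfrak b$ and $f(T)\to\beta$, it suffices to prove that $\mathfrak b\ge G\Hd\llcorner J_u$. Fix a frame with axis $\xi$ from a countable dense set, and a rational $\delta\in(0,1/10)$.

\medskip
\textbf{Step 1} Regular boxes.

Choose $\theta>0$ so small that, in Lemma \ref{l.giant}, a cube of side between $r/2$ and $3r$ with at most $\theta r^{d-1}$ unsound cells has a giant that misses at most $\delta r^d/2$ cells. Let $k\ge C_1/(\theta\delta)$ be an integer, where $C_1$ is the constant in \eqref{active} below. It does not depend on $r$.

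For a large integer $r$, group the cells into \emph{boxes} of side $r$, indexed by $\Z^d$. A \emph{column} is a line of boxes in the direction $\xi$. A \emph{segment} is a union of at least $2$ and at most $k+2$ consecutive boxes of a column. For a segment $Z$, let $\Gamma(Z)$ be the least constant with the following property: for all $\BB$ and all $u'$ there is $w$ with
\begin{equation}\label{project}
e_b(w)=0\text{ on }\EE(Z)\setminus\BB,\qquad\max_\LL|u'-w|\le\Gamma(Z)\sum_{b\in\EE(Z)\setminus\BB}|e_b(u')|.
\end{equation}
It is finite, because there are only finitely many sets $\BB\cap\EE(Z)$ and each defines a linear map between finite-dimensional spaces.

Call a box $Q$ \emph{regular} if the event $S(x_Q,(k+d+3)r)$ holds, and every segment $Z\supset Q$ satisfies $\Gamma(Z)\le\Gamma_*$ and the conclusion of Proposition \ref{p.flex}. By (H4), these events have a range of dependence $K$, measured in boxes, that depends only on $k$ and $d$. Let $p_0$ be given by Lemma \ref{l.animals}. Choosing first $r$ and then $\Gamma_*$ large, we make the probability of being irregular at most $p_0$.

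We fix a realization for which the conclusion of Lemma \ref{l.animals} holds for all our frames and all $\delta$. From now on $C_*$ denotes constants that may depend on $\delta$, $T$, $k$, $r$ and $\Gamma_*$, but not on $\e$ or on the cube $U$ below.

\medskip
\textbf{Step 2} Quiet boxes.

Let $U'\Subset U\Subset D$ be concentric cubes in the chosen frame. Take $\BB=\BB_\e\cap\EE(U/\e)$ as the broken set for $u_\e$. A box $Q$ is \emph{quiet} if $3Q$ contains at most $\theta r^{d-1}$ unsound cells, and \emph{active} otherwise. The number $n_\e$ of active boxes satisfies
\begin{equation}\label{active}
n_\e\le C_1\theta^{-1}r^{1-d}\#\BB,\qquad\text{hence}\qquad n_\e/k\le\delta r^{1-d}\#\BB .
\end{equation}
For a quiet box $Q$ let $a_Q=a_q$, where $q$ is some cell in the giant of $3Q$. Applying \eqref{local} along paths in the giant, we get $\|a_Q-a_{q'}\|_{L^\infty(3Q)}\le C_*\sigma(5Q)$ for all its cells $q'$. The giants of two adjacent quiet boxes share a cell. So
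\begin{equation}\label{adjacent}
\|a_Q-a_{Q'}\|_{L^\infty(Q)}\le C_*\big(\sigma(5Q)+\sigma(5Q')\big)\qquad\text{for adjacent quiet }Q,Q'.
\end{equation}

Let $L=(\log\e)^2$. A $*$-connected component of the active boxes is \emph{small} if it has at most $L$ boxes, and \emph{large} otherwise. For small $\e$, Lemma \ref{l.animals} shows that the large components together contain at most $n_\e/k$ irregular boxes.

A box is \emph{usable} if it is quiet and does not lie in the hull of a small component. After scaling, the boxes that are not usable have volume at most $C_*\e^dL^dn_\e$, which tends to $0$. On a usable box $Q$ define
\[
h_\e(x)=a_Q(x/\e)\cdot\xi\qquad\text{for }x\in\e Q,
\]
and set $h_\e=0$ elsewhere. If $5Q$ contains no unsound cell, then $|\bar u_\e-a_Q|\le C_*\sigma(5Q)$ on $Q$. So \eqref{energy} and Lemma \ref{l.compact} show that $h_\e\to u\cdot\xi$ in measure on $U'$.

For $a\in\RR$, the function $a\cdot\xi$ is constant on lines parallel to $\xi$. Hence, if $Q$ and $Q'$ are usable boxes of one column, the values of $h_\e$ on $\e Q$ and $\e Q'$ along such a line differ by at most $\|a_Q-a_{Q'}\|_{L^\infty(Q)}$.

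\medskip
\textbf{Step 3} Walking up a column.

We call a column \emph{exceptional} if it contains
\begin{itemize}
\item[--] more than $k$ active boxes, or
\item[--] an irregular box of a large component, or
\item[--] the midpoints of at least $(1-3\delta)Gr^{d-1}$ bonds of $\BB$.
\end{itemize}
By \eqref{active}, the number of exceptional columns is at most
\begin{equation}\label{exceptional}
\Big(2\delta+\frac1{(1-3\delta)G}\Big)r^{1-d}\#\BB .
\end{equation}
Consider a column that is not exceptional. Let $Q$ and $Q'$ be consecutive usable boxes in it, both meeting $U'/\e$. A nearest-neighbor path of boxes that starts at $Q$ and avoids the small components cannot enter their hulls. There are three cases, according to the box $Q_1$ that follows $Q$.

\emph{(a) $Q_1$ is quiet.} Then $Q'=Q_1$, and \eqref{adjacent} applies.

\emph{(b) $Q_1$ belongs to a large component.} Then $Q'$ is the next quiet box of the column. The boxes from $Q$ to $Q'$ form a segment $Z$, and $Q_1$ is regular. Let $w$ be given by \eqref{project} for $u'=u_\e$. Consider the giants of $Q^-$ and $(Q')^-$. On them $w$ agrees with rigid motions $a$ and $a'$, and for large $r$ they fill at least a fraction $1-\delta$ of $Q$ and $Q'$. If $a\neq a'$, then by \eqref{nodes} Proposition \ref{p.flex} applies to $w$. It yields $(1-3\delta)Gr^{d-1}$ bonds of $\BB$ in $\EE(Z)$, which is excluded. So $a=a'$. The giants of $Q^-$ and $3Q$ share a cell, and the same is true for $Q'$. By \eqref{nodes}, \eqref{local} and \eqref{project} we obtain
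\[
\|a_Q-a_{Q'}\|_{L^\infty(Q)}\le C_*\sum_{Q''\subset Z}\sigma(5Q'').
\]

\emph{(c) $Q_1$ belongs to a small component $\CC$.} Let $\tilde Q$ be the first box above $Q_1$ that lies outside the hull of $\CC$. Both $Q$ and $\tilde Q$ belong to $\partial\CC$, which is a connected set of quiet boxes. So $\tilde Q$ is usable, and $Q'=\tilde Q$. We apply \eqref{adjacent} along a simple path in $\partial\CC$. All boxes of the path are within distance $CLr$ of $Q$, so transferring the bounds to $Q$ costs a factor $CL$. Thus
\[
\|a_Q-a_{Q'}\|_{L^\infty(Q)}\le C_*L\sum_{Q''\in\partial\CC}\sigma(5Q'').
\]

For small $\e$, all sets $5Q''$ that appear in these bounds lie in $U/\e$. For a non-exceptional column $c$, let $O_c$ be the sum of the bounds over its consecutive usable boxes. A small component occurs in case (c) at most $L$ times in total, and each box lies in at most $3^d$ sets $\partial\CC$. Consequently
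\[
\sum_cO_c\le C_*\sigma(U/\e)+C_*L^2\sigma(X_\e).
\]
Here $X_\e$ is the part of $U/\e$ covered by the sets $5Q''$ with $Q''$ $*$-adjacent to an active box. It contains the midpoints of $O(\e^{1-d})$ bonds. By \eqref{energy} and the Cauchy--Schwarz inequality, $\e^{d-1}L^2\sigma(X_\e)=O(L^2\e^{1/2})\to0$. Estimating $\sigma(U/\e)$ in the same way, we arrive at
\begin{equation}\label{osc}
\limsup_{\e\to0}\ (\e r)^{d-1}\sum_cO_c\le C_*\big(|U|\,\mathfrak f(\overline U)\big)^{1/2}.
\end{equation}

\medskip
\textbf{Step 4} Conclusion.

For $\tau>0$ let $\omega(U,\tau)$ be the $\Hd$-measure of the set of lines parallel to $\xi$ on which the essential oscillation of $u\cdot\xi$ in $U$ exceeds $\tau$. Pass to a subsequence such that, for almost every $x\in U'$, we have $h_\e(x)\to u(x)\cdot\xi$ and $x/\e$ eventually lies in a usable box. Then almost every line counted in $\omega(U',\tau)$ eventually lies in a scaled column that is exceptional or satisfies $O_c>\tau$. We apply Fatou's lemma, \eqref{exceptional} and \eqref{osc}, and let $U'$ increase to $U$. This gives
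\begin{equation}\label{slices}
\omega(U,\tau)\le\Big(2\delta+\frac1{(1-3\delta)G}\Big)\mathfrak b(\overline U)+\frac{C_*}\tau\big(|U|\,\mathfrak f(\overline U)\big)^{1/2}.
\end{equation}

Let $x_0\in J_u$ be a point at which \eqref{blowup} holds for both $\mathfrak f$ and $\mathfrak b$, and let $\kappa$ be the density of $\mathfrak b$. Choose the frame such that $\xi$ is close to $\nu=\nu_u(x_0)$ and $\tau:=\frac13|[u](x_0)\cdot\xi|>0$. Let $U_\rho$ be the cube of side $\rho$ centered at $x_0$. Its top and bottom quarters lie on opposite sides of the tangent plane. The definition of $u^\pm(x_0)$ therefore gives $\rho^{1-d}\omega(U_\rho,\tau)\to1$. Moreover $\rho^{1-d}\mathfrak b(\overline{U_\rho})\to\kappa(x_0)/|\xi\cdot\nu|$, and the last term in \eqref{slices} is $O(\rho^{d-1/2})$. Hence
\[
|\xi\cdot\nu|\le\Big(2\delta+\frac1{(1-3\delta)G}\Big)\kappa(x_0).
\]
Letting $\xi\to\nu$ and $\delta\to0$ we find $\kappa(x_0)\ge G$.
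\end{proof}

\section{Recovery sequences: proof of Theorems \ref{t.gamma} and \ref{t.min}}\label{s.upper}

\begin{proposition}\label{p.upper}
Let $w\in\mathcal W$. Almost surely there are $u_\e\to w$ in $L^2(D)$ with
\[
\limsup_{\e\to0}F_\e(u_\e)\le\overline F(w):=\alpha\int_DW(e(w))\dx+\beta G\,\Hd(J_w\cap\overline D).
\]
\end{proposition}

\begin{proof}
Fix integers $r\ge2M$ and $\Lambda\ge1$, and a small $\delta>0$. Let $D_\delta$ be the closed $\delta$-neighborhood of $D$. Let $N^\Lambda(Q)$ be the least $\#\BB$ such that, for every $\zeta\in\TT$, the problem \eqref{flex} with $a=\zeta$ has a solution bounded by $\Lambda|\zeta|$. Then $N^\Lambda(Q)\le Cr^{d-1}$, and $N^\Lambda(Q)$ decreases to $N(Q)$ as $\Lambda\to\infty$. Write
\[
G_{r,\Lambda}=r^{1-d}\Ex N^\Lambda(Q),\qquad W_r=r^{-d}\Ex\,m(Q,\cdot),
\]
where $Q$ has side $r$ and the standard frame.

\medskip
\textbf{Step 1} Positioning the crack.

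After a subdivision, any two of the simplices $\Sigma_i$ that form $\Sigma$ meet in dimension at most $d-2$. Remove a small neighborhood of these intersections and of the relative boundaries. We obtain compact sets $K_i\subset\Sigma_i\cap D_{2\delta}$, each at positive distance from the other simplices and from the relative boundary of $\Sigma_i$. They cover $\Sigma\cap D_{2\delta}$ up to a compact set $\Sigma'\subset\Sigma$ with $\Hd(\Sigma')\le\delta$.

Tile the hyperplane of $\Sigma_i$ by cubes of side $\e r$ centered on it, and keep those within distance $\e M$ of $K_i$. For $t\in B_\delta$, translate these cubes by $t$ and dilate them by $1/\e$. We call the results \emph{crack cubes}.

For a fixed frame, $N^\Lambda(Q)$ is a bounded stationary function of $x_Q$. By the ergodic theorem, its averages over the balls $B_\delta(x)/\e$ converge almost surely to its mean, uniformly for $x$ in bounded sets. Averaging over $t$, we therefore find $t_\e\in B_\delta$ such that no point of $\e\LL$ lies on $\Sigma+t_\e$ and
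\begin{equation}\label{cracksum}
\limsup_{\e\to0}\ \e^{d-1}\sum_{\text{crack cubes }Q}N^\Lambda(Q)\le G_{r,\Lambda}\,\Hd(\Sigma\cap D_{2\delta}).
\end{equation}

\medskip
\textbf{Step 2} The displacement.

Put $w_\e=w(\cdot-t_\e)$. We start from the values $w_\e(\e x)$, $x\in\LL$, and add two kinds of corrections.

In a crack cube $Q$, let $\zeta$ be the jump of $w_\e$ at $\e x_Q$ in the direction of the axis. Let $w_Q$ solve \eqref{flex} for $a=\zeta$ and an optimal set in $N^\Lambda(Q)$, with $|w_Q|\le\Lambda|\zeta|$. We add $w_Q-\zeta\one_{H_Q}$.

A \emph{bulk box} is a cube of the standard grid of side $r$ that meets $D/\e$ and has distance more than $4dr$ from $(\Sigma+t_\e)/\e$. In a bulk box $Q$, let $A_Q=\nabla w_\e(\e x_Q)$ and let $u_Q$ be a minimizer for $m(Q,A_Q)$. We add $\e(u_Q-A_Qx)$. By \eqref{local} and the boundary condition, this correction is at most $C_r\e\|\nabla w\|_\infty$.

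Each correction vanishes outside the interior nodes of its cube. Call the result $u_\e$. It is uniformly bounded, and the crack cubes have scaled volume $O(\e)$. Hence $\|u_\e-w_\e\|_{L^2(D)}\to0$.

\medskip
\textbf{Step 3} The energy.

In a bulk box, $e_b(u_\e)=\e e_b(u_Q)+O(\e^2)$. So the bonds of the bulk boxes contribute at most $\alpha\e^d\sum_Qm(Q,A_Q)+o(1)$. By the ergodic theorem, the coefficients of the quadratic forms $r^{-d}m(Q,\cdot)$, viewed as piecewise constant functions at scale $\e$, converge weakly$^*$ to those of $W_r$. Along any subsequence on which $t_\e$ converges, the piecewise constant matrices $A_Q$ converge boundedly almost everywhere. So the upper limit of this contribution is at most $\alpha\int_{D_\delta}W_r(\nabla w)\dx$.

Near a crack cube, $w_\e(\e\,\cdot)-\zeta\one_{H_Q}$ has oscillation $O(\e)$. A bond of $\EE(Q)$ outside the optimal set therefore has elongation $O(\e)$ and energy $O(\e^d)$. The same is true of every bond that belongs to no bulk box and no crack cube and does not cross $(\Sigma+t_\e)/\e$. There are $O(\e^{1-d})$ bonds of these two kinds, so they are negligible.

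Every other bond costs at most $\beta\e^{d-1}$. It either belongs to one of the optimal sets or crosses $(\Sigma'+t_\e)/\e$. The number of the latter is at most $(C\delta+o(1))\e^{1-d}$. With \eqref{cracksum} we get
\[
\limsup_{\e\to0}F_\e(u_\e)\le\alpha\int_{D_\delta}W_r(\nabla w)\dx+\beta G_{r,\Lambda}\Hd(\Sigma\cap D_{2\delta})+C\delta .
\]
Also $\limsup_\e\|u_\e-w\|_{L^2(D)}\le\sup_{|t|\le\delta}\|w(\cdot-t)-w\|_{L^2(D)}$. We let $\delta\to0$, $\Lambda\to\infty$ and $r\to\infty$, in this order and along sequences. Proposition \ref{p.cell} and a diagonal argument give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.gamma}]
Part (i) is contained in Lemma \ref{l.compact}. If $u_\e\to u$ in measure with bounded energy, the same lemma gives $u\in GSBD^2(D)$. The measures on the right-hand sides of Propositions \ref{p.bulk} and \ref{p.surface} are mutually singular. Hence $F(u)\le\mathfrak f(D)\le\liminf_\e F_\e(u_\e)$, which is the lower bound.

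The set $\{(w|_D,\overline F(w)):w\in\mathcal W\}$ is a subset of the separable space $L^2\times\R$, so it has a countable dense subset. Almost surely, Proposition \ref{p.upper} holds for all the corresponding functions $w$ at once. The $\Gamma$-upper limits with respect to convergence in measure and in $L^2$ are lower semicontinuous. So Theorem \ref{t.density} gives the upper bound in (ii), and also (iii).

Finally, we apply \eqref{coercive} to recovery sequences for a linear function and for a piecewise constant function with a flat jump. This shows that $W$ is positive definite on symmetric matrices and that $G>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.min}]
For fixed $\e$ the functional depends only on the finitely many nodes whose Voronoi cells meet $D$ in positive measure. It is coercive and lower semicontinuous in these values, so minimizers $u_\e$ exist. Comparison with $0$ shows that they have bounded energy and are bounded in $L^2$. By Theorem \ref{t.gamma}(i), a subsequence converges in measure to some $u$.

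The lower bound, Fatou's lemma and Theorem \ref{t.gamma}(iii) show that $u$ minimizes the limit problem and that the minimum values converge. Both terms of the energy satisfy a lower bound and their sum converges, so each of them converges. In particular $\|u_\e-g\|_{L^2}\to\|u-g\|_{L^2}$. Together with convergence in measure, this gives $u_\e\to u$ in $L^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANZ} M.~J. Alava, P.~K.~V.~V. Nukala, S. Zapperi, Statistical models of fracture, \emph{Adv. Phys.} 55 (2006), 349--476.

\bibitem{ACG} R. Alicandro, M. Cicalese, A. Gloria, Integral representation results for energies defined on stochastic lattices and application to nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 881--943.

\bibitem{ACR} R. Alicandro, M. Cicalese, M. Ruf, Domain formation in magnetic polymer composites: an approach via stochastic homogenization, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 945--984.

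\bibitem{AFG} R. Alicandro, M. Focardi, M.~S. Gelli, Finite-difference approximation of energies in fracture mechanics, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 29 (2000), 671--709.

\bibitem{ADKT} S. Almi, E. Davoli, A. Kubin, E. Tasso, On De Giorgi's conjecture of nonlocal approximations for free-discontinuity problems: the symmetric gradient case, preprint (2024).

\bibitem{AKT} S. Almi, A. Kubin, E. Tasso, Approximation of symmetric total variation on point clouds, arXiv:2603.28172.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AS} S.~N. Armstrong, C.~K. Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 423--481.

\bibitem{BB} J.-F. Babadjian, \'E. Bonhomme, Discrete approximation of the Griffith functional by adaptive finite elements, \emph{SIAM J. Math. Anal.} 55 (2023).

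\bibitem{BCR} A. Bach, M. Cicalese, M. Ruf, Random finite-difference discretizations of the Ambrosio--Tortorelli functional with optimal mesh size, \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem{BoSa} J.~E. Bolander, S. Saito, Fracture analyses using spring networks with random geometry, \emph{Eng. Fract. Mech.} 61 (1998), 569--591.

\bibitem{CC19} A. Chambolle, V. Crismale, A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1329--1378.

\bibitem{CC21} A. Chambolle, V. Crismale, Compactness and lower semicontinuity in $GSBD$, \emph{J. Eur. Math. Soc.} 23 (2021), 701--719.

\bibitem{CT} G. Cortesani, R. Toader, A density result in $SBV$ with respect to non-isotropic energies, \emph{Nonlinear Anal.} 38 (1999), 585--604.

\bibitem{CGGK} J.~T. Cox, A. Gandolfi, P.~S. Griffin, H. Kesten, Greedy lattice animals I: upper bounds, \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.

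\bibitem{CSS} V. Crismale, G. Scilla, F. Solombrino, A derivation of Griffith functionals from discrete finite-difference models, \emph{Calc. Var. Partial Differential Equations} 59 (2020), no. 193.

\bibitem{DM} G. Dal Maso, Generalised functions of bounded deformation, \emph{J. Eur. Math. Soc.} 15 (2013), 1943--1997.

\bibitem{DP} J.-D. Deuschel, A. Pisztora, Surface order large deviations for high-density percolation, \emph{Probab. Theory Related Fields} 104 (1996), 467--482.

\bibitem{DF} A.~F. Donnarumma, M. Friedrich, Stochastic homogenisation for functionals defined on asymptotically piecewise rigid functions, arXiv:2312.12082.

\bibitem{FoMu} I. Fonseca, S. M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} 23 (1992), 1081--1098.

\bibitem{FrMa} G.~A. Francfort, J.-J. Marigo, Revisiting brittle fracture as an energy minimization problem, \emph{J. Mech. Phys. Solids} 46 (1998), 1319--1342.

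\bibitem{FPS} M. Friedrich, M. Perugini, F. Solombrino, $\Gamma$-convergence for free-discontinuity problems in linear elasticity: homogenization and relaxation, arXiv:2010.05461.

\bibitem{FS} M. Friedrich, B. Schmidt, On a discrete-to-continuum convergence result for a two dimensional brittle material in the small displacement regime, \emph{Netw. Heterog. Media} 10 (2015), 321--342.

\bibitem{GP} A. Gloria, M.~D. Penrose, Random parking, Euclidean functionals, and rubber elasticity, \emph{Comm. Math. Phys.} 321 (2013), 1--31.

\bibitem{Lu} M. Luby, A simple parallel algorithm for the maximal independent set problem, \emph{SIAM J. Comput.} 15 (1986), 1036--1053.

\bibitem{Ne} M. Negri, A finite element approximation of the Griffith's model in fracture mechanics, \emph{Numer. Math.} 95 (2003), 653--687.

\bibitem{Ruf} M. Ruf, Discrete stochastic approximations of the Mumford--Shah functional, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 887--937.

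\bibitem{SPY} T. Schreiber, M.~D. Penrose, J.~E. Yukich, Gaussian limits for multidimensional random sequential packing at saturation, \emph{Comm. Math. Phys.} 272 (2007), 167--183.

\bibitem{Tay} T.-S. Tay, Rigidity of multi-graphs. I. Linking rigid bodies in $n$-space, \emph{J. Combin. Theory Ser. B} 36 (1984), 95--112.

\bibitem{Tim} \'A. Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\end{thebibliography}

\end{document}
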